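\documentclass[12pt,nofootinbib,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{{\cal R}}
\newcommand{\F}{{\cal F}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\Sg}{{\cal S}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\hl}{\hat\ell}

\begin{document}

\title{Iterated tails and failed tails of generic multipoles\\ in dimensional regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive far-zone emission amplitudes and self-energy actions for radiation that scatters any number of times off the energy $E$ of the source and at most once off its angular momentum $L$. All electric and magnetic multipoles are covered, together with their mixing. In generic space dimension $d$, the self-energy with $N$ scatterings equals the flux of the same order times $i-\cot[\pi(N+1)(d-2)/2]$, and both follow from a Coulomb equation with algebraically computable running couplings. For rank $\ell$ this gives closed forms for $d\to3$, including all poles and finite terms, up to $N=2\ell$ ($N=2\ell-2$ for the mixing). We display the $E^2$ and $EL$ sectors of the $G^3$ action, whose finite parts were not available for generic multipoles.
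\end{abstract}

\maketitle

\section{Introduction}

Waveform models for the next generation of gravitational wave detectors require the two-body dynamics at high post-Newtonian (PN) order. From 4PN on, this dynamics depends on radiation which leaves the binary, scatters off its stationary field and is reabsorbed. Scattering off the energy is called a tail \cite{BD88}, and scattering off the angular momentum a failed tail.

In the effective field theory (EFT) approach \cite{GR}, these far-zone processes are added to a near-zone calculation, and the two parts are separately divergent. The near zone is treated in dimensional regularization. The finite far-zone terms are therefore needed in that same scheme.

The case of one scattering is settled. The mass tail is known for all multipoles \cite{AFS}. Almeida, M\"uller, Foffa and Sturani \cite{AMFS} obtained the failed tail for generic multipoles, in agreement with \cite{HL} for the quadrupole, and showed that the self-energy results from gluing two emission amplitudes. The terms mixing opposite parities were added in \cite{AMFS2}, see also \cite{Brunello}.

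With two scatterings, the results for generic rank concern the poles. These are known in the $E^2$ sector \cite{AFS,ILPZ}, in the diagonal $EL$ sector \cite{ILPZ}, and for all $EL$ and $L^2$ emission amplitudes \cite{AMFS3}, based on the integrals of \cite{Almeida}. The $E^2$ poles fix a non-local conservative action \cite{BDG}. To our knowledge, finite parts have been computed only for the lowest multipoles \cite{GRoss,LBHF,TB}. For the mass quadrupole at $L=0$, the action is known up to four scatterings \cite{EL}.

Here we treat an arbitrary number $N$ of scatterings at linear order in $L$, and obtain three results:
\begin{itemize}
\item the relation (\ref{eq:glue}) between self-energy and emission, exact in $d$ and valid for every $N$;
\item closed forms (\ref{eq:Aall}) and (\ref{eq:Rall}) for the dimensionally regularized amplitude and action;
\item the explicit $E^2$ and $EL$ terms (\ref{eq:F2}) and (\ref{eq:R2}) for all ranks, with their finite parts.
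\end{itemize}

Several ideas are borrowed. The replacement of diagrams by a $d$-dimensional wave equation was developed in \cite{CCIS}. It was applied to scalar emission from a non-spinning source in \cite{CSZ}, and to graviton scattering in \cite{CIW}. In $d=3$, black hole perturbations have been expanded in Coulomb functions \cite{MST} or mapped to them \cite{Cip}, and the slow-rotation equations are standard \cite{Pani}. Analytic continuation in frequency was used to find anomalous dimensions in \cite{ILPZ}. The ingredients we add are the coupling to $L$ in generic $d$ and a Coulomb form that is exact in $d$.

Section \ref{sec:em} sets up the radial problem and derives the emission amplitudes. Section \ref{sec:se} turns them into self-energy actions, and section \ref{sec:concl} discusses the scope of the results. The longer derivations are in the appendices.

\section{Emission amplitudes with repeated scatterings}
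\label{sec:em}

\subsection{Radial equations}

We use the multipolar action of \cite{AMFS}, where electric and magnetic multipoles couple to the curvature at the origin. We set $\eps=d-3$, $s=d-2$, $n=d-1$ and $G_d=G\mu^{-\eps}$. To all orders in $E$ and first order in $L$, the stationary field is
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}f+r^2\Omega_{AB}(d\theta^A-\varpi\xi^Adt)(d\theta^B-\varpi\xi^Bdt)\,,\nonumber\\
f=1-x\,,\qquad x=\frac{16\pi G_dE}{n\Omega_nr^s}\,,\qquad \varpi=\frac{8\pi G_dL}{\Omega_nr^{n+1}}\,.
\end{gather}
Here $\Omega_{AB}$ and $\Omega_n$ are the metric and area of the unit $n$-sphere, and $\xi=\partial_\phi$ generates rotations in the plane of $L$.

Electric multipoles excite scalar harmonics $S$, and magnetic ones excite divergence-free vector harmonics $V$. For rank $\ell\ge2$ we define
\begin{gather}
j=\ell+\frac\eps2\,,\quad\lambda=j+\frac12\,,\quad k^2=\ell(\ell+s)\,,\quad p=k^2-n\,,\nonumber\\
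\gamma=\frac{n(n+1)}{2p}\,,\qquad\zeta=\frac s{1+\gamma x}\,.
\end{gather}
The Lie derivative ${\cal L}_\xi$ acts as $im$. On vector harmonics its spin part $({\sf S}V)_A=V^B\nabla_A\xi_B$ acts, after projection on the same rank, as $i\bar m$. In $d=3$ one has $\bar m=m/k^2$, but in generic $d$ the two operators are independent.

The canonically normalized master functions obey
\begin{equation}
\label{eq:master}
(f\Phi')'+\Big[\frac{\omega^2}f-\frac v{r^2}-2\omega\varpi g\Big]\Phi=\frac\varpi r\sum\Nn M\,\tilde\Phi\,,
\end{equation}
where the sum runs over channels $\tilde\Phi$ of opposite type and adjacent rank. The potentials are those of Kodama and Ishibashi \cite{KI}, which we rewrite as
\begin{equation}
v_e=p+\frac{n^2x+\eps(\eps-2)}4-2\zeta(\eps+x)+2f\zeta^2\,,\qquad v_m=k^2+\frac{n\eps-3n^2x}4\,.
\end{equation}
The couplings to $L$ are derived in App.~\ref{app:L}:
\begin{gather}
g_e=m\Big[\frac1f+\frac{2\gamma\zeta^2}{sk^2}(\eps+x-2f\zeta)\Big]\,,\qquad g_m=\frac mf+4\gamma\bar m\,,\label{eq:g}\\
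M=(\hl-1)(\hl+s)+\zeta\big[f(n+1+\zeta)-s\big]\,,\qquad
\Nn=(n+1)\sqrt{\frac{2np_m}{sk^2p}}\oint S^*\xi\cdot V\,.\label{eq:M}
\end{gather}
In (\ref{eq:M}), $\ell,k^2,p,\zeta$ refer to the electric channel and $p_m$ to the magnetic one. We put $\hl=\ell$ if the magnetic rank is $\ell+1$, and $\hl=-\ell-s$ if it is $\ell-1$. Upper and lower signs below refer to these two cases. Harmonics have unit norm, with phases making $\Nn$ real.

For the column $\chi=\sqrt f\,\Phi$, eq.~(\ref{eq:master}) becomes $r^2\chi''+\Q\chi=0$. The matrix $\Q$ has off-diagonal entries $-\Nn\varpi rM/f$ and diagonal entries
\begin{equation}
\label{eq:Q}
\Q=\frac{\omega^2r^2+s^2x^2/4}{f^2}-\frac{v+wg-nsx/2}f\,,\qquad w\equiv2\omega\varpi r^2\,.
\end{equation}
Both $x$ and $w$ scale as $r^{-s}$.

\subsection{Amplitudes from radial solutions}

We expand in $G_d$ at generic $\eps>0$. A subscript $N$ on an amplitude denotes the term with $N$ insertions of $E$ or $L$. Each insertion carries $r^{-\eps}$ times an integer power of $r$. There are thus two matrix solutions
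\begin{equation}
R={\rm diag}(r^{j+1})+\dots\,,\qquad Y={\rm diag}\Big(\frac{r^{-j}}{2j+1}\Big)+\dots\,,
\end{equation}
which are fixed by requiring that no other term has the power $r^{j+1}$ or $r^{-j}$ of its channel.

In dimensional regularization a power of $r$ vanishes at the origin unless its exponent is zero. As in \cite{CCIS,CSZ}, a multipole operator then measures the coefficient of $R$, and a multipole source fixes the coefficient of $Y$, both with their flat-space normalization.

Worldline vertices with a leg on the stationary field are scaleless. Those in which $E$ or $L$ couples to two radiative fields involve the perturbation and its first derivative at the origin. These vanish in Regge--Wheeler gauge, where the regular perturbation is $O(r^\ell)$. The contact diagram needed in harmonic gauge \cite{AMFS} therefore requires no separate treatment.

For $\omega>0$, the outgoing solution defines two matrices $\A$ and $\R$:
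\begin{equation}
\label{eq:U}
U=Y+R\,C\R\,C\ \xrightarrow{r\to\infty}\ \frac{e^{i(\omega r-\pi j/2)}}{\sqrt\omega}\,\A\,C\,,\qquad
C^2={\rm diag}\,\frac{\pi(\omega/2)^{2\lambda}}{2\,\Gamma(\lambda+1)^2}\,.
\end{equation}
In flat space $\A=1$. If $q$ is the column of leading-order partial-wave amplitudes in $d$ dimensions, the full emission amplitude is $\A q$. We normalize $q$ so that the radiated energy is
\begin{equation}
\int_0^\infty\frac{d\omega}\pi\,\omega\,q^\dagger\F q\,,\qquad\F\equiv\A^\dagger\A\,.
\end{equation}
For instance, $q^\dagger q=G\omega^5I^*_{ij}I_{ij}/5$ for the mass quadrupole in $d=3$. The matrix $\R$ is the self-energy in the same normalization.

\subsection{Reduction to a Coulomb problem}

At first order in $L$, every matrix element comes from a single channel or from an electric--magnetic pair. For a pair, $\ell$ and $j$ are those of the electric channel.

We prove in App.~\ref{app:nf} that, to all orders and without changing $\A$ or $\R$, the equation of such a block can be brought to the form
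\begin{equation}
\label{eq:nf}
y''+\Big[\omega^2+\frac{2\omega\,\eta(\rho)}\rho-\frac{j(j+1)+\sigma(\rho)}{\rho^2}\Big]y=0\,.
\end{equation}
The hermitian matrices $\eta$ and $\sigma$ are power series in $G_d\rho^{-\eps}$, with $\eta$ odd and $\sigma$ even. Their coefficients follow from a finite number of algebraic steps. They are regular at $\eps=0$ for
\begin{equation}
\label{eq:range}
N\le2\ell\quad\text{(single channel)}\,,\qquad N\le2\ell-2\quad\text{(pair)}\,.
\end{equation}
In this range
\begin{equation}
\eta|_{\eps=0}=\eta_0\equiv2GE\omega\,,\qquad\ell(\ell+1)+\sigma|_{\eps=0}\equiv\nu(\nu+1)\,,
\end{equation}
where the second equation defines the matrix $\nu=\ell+\delta\nu$. For a single channel $\nu$ is the renormalized angular momentum of \cite{MST}, because at $\eps=0$ the transformation preserves the monodromy.

\subsection{Resummed emission amplitude}

Write the two basic solutions of (\ref{eq:nf}) as $R=\sum_{h\ge0}\rho^{j+1+h}a_h$ and $Y=(2j+1)^{-1}\sum_{h\ge0}\rho^{-j+h}b_h$, where $a_h,b_h$ are series in $G_d\rho^{-\eps}$. With $\theta\equiv\rho\partial_\rho$,
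\begin{equation}
\label{eq:rec}
\begin{aligned}
\big[(\theta+h)(\theta+h+2j+1)-\sigma\big]a_h+2\omega\eta\,a_{h-1}+\omega^2a_{h-2}&=0\,,\\
\big[(\theta+h)(\theta+h-2j-1)-\sigma\big]b_h+2\omega\eta\,b_{h-1}+\omega^2b_{h-2}&=0\,,
\end{aligned}
\end{equation}
and $a_0,b_0=1+O(G^2)$. These recursions are algebraic, since $\theta=-N\eps$ on terms of order $N$.

Choose a length $\rho_0$ and set $Z=a_0(\rho_0)$. Let $W$ be the unitary solution of $\theta W=i\eta W$ with $W(\infty)=1$. In the range (\ref{eq:range}) we find (App.~\ref{app:lim})
\begin{equation}
\label{eq:Aall}
\A=W(\rho_0)^{-1}\big[\tilde\A+O(\eps)\big](Z^\dagger)^{-1}\,,\qquad
\tilde\A=(-2i\omega\rho_0)^{\delta\nu+i\eta_0}\,\frac{\Gamma(\nu+1-i\eta_0)\,\Gamma(2\ell+2)}{\Gamma(\ell+1)\,\Gamma(2\nu+2)}\,.
\end{equation}
The infrared poles are all in $W$, which drops out of $\F$. The ultraviolet poles are all in $Z$, which defines the renormalized multipoles $q_{\rm ren}=(Z^\dagger)^{-1}q$. Since $Z$ is known exactly in $\eps$, it also carries the finite conversion from the three-dimensional Coulomb amplitude to dimensional regularization.

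\subsection{Amplitudes with two scatterings}

Expanding (\ref{eq:Q}) with $z=\omega r$ gives
\begin{equation}
\Q=z^2(1+2x+3x^2)-j(j+1)-u_1x-u_2x^2-w(g_1+g_2x)+\dots\,.
\end{equation}
In the electric case
\begin{equation}
\begin{aligned}
u_1&=k^2-2ns(1+\gamma)\,,&u_2&=u_1-\tfrac{s^2}4+2s(2n-1)\gamma(1+\gamma)\,,\\
g_1&=m\Big(1-\frac{2ns\gamma}{k^2}\Big)\,,\quad&g_2&=m\Big(2+\frac{2s\gamma}{k^2}\big[s+2(2n-1)\gamma\big]\Big)\,,
\end{aligned}
\end{equation}
and in the magnetic case
\begin{equation}
u_1=k^2-n^2\,,\quad u_2=u_1-\tfrac{s^2}4\,,\quad g_1=m+4\gamma\bar m\,,\quad g_2=2m+4\gamma\bar m\,.
\end{equation}
Define $\tau=u_1/(2sk^2)$ and $B=(2s-1)/[2s(\lambda^2-s^2)]$. To second order and exactly in $d$, App.~\ref{app:two} gives
\begin{gather}
\eta=z\Big[x(1-\eps\tau)-\frac{\eps\,wg_1}{2sk^2}\Big]\,,\qquad\sigma=-z^2\big(x^2\Sg+xw\,\Sg_L\big)\,,\label{eq:es}\\
\Sg=3-(3s-2)\tau(2-\eps\tau)+B(3s^2k^2\tau^2-u_2)\,,\label{eq:S}\\
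\Sg_L=\Big[3s\tau B-\frac{(3s-2)(1-\eps\tau)}{sk^2}\Big]g_1-Bg_2\,,\label{eq:SL}
\end{gather}
with $z,x,w$ now evaluated at $\rho$. The off-diagonal entries of a pair are the $w$ terms of (\ref{eq:es}) with $g_1=\pm\Nn T_0/2$ and $\Sg_L=\mp\Nn T_1/2$, where $T_0$ and $T_1$ are given in (\ref{eq:T}).

At this order $Z=1-\sigma(\rho_0)/[2\eps(2\ell+1-\eps)]$. We also need
\begin{equation}
z^2x^2\simeq4(GE\omega)^2\big[1+\eps(1-l_0)\big]\,,\qquad z^2xw\simeq8G^2EL\omega^3\big[1+\eps(\tfrac32-l_0)\big]\,,
\end{equation}
where $l_0=\gamma_E+\log(4\pi\mu^2\rho_0^2)$. Inserting these in (\ref{eq:Aall}), the scale $\rho_0$ cancels and
\begin{equation}
\label{eq:F2}
\F_2=(GE\omega)^2\Big[\frac\beta{\hat\eps}+c+\frac{4\pi^2}3\Big]+G^2EL\omega^3\Big[\frac{\beta_L}{\hat\eps}+c_L\Big]+O(\eps)\,,\qquad
\frac1{\hat\eps}\equiv\frac1\eps+\log\frac{e^{\gamma_E}\omega^2}{\pi\mu^2}\,.
\end{equation}
The first bracket is diagonal. The coefficients are
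\begin{equation}
\label{eq:coef}
\begin{aligned}
\beta&=-\frac{4\Sg}{2\ell+1}\,,&c&=\beta\,t_\ell-\frac{4\Sg'}{2\ell+1}+4\sum_{i=1}^\ell\frac1{i^2}\,,\\
\beta_L&=-\frac{8\Sg_L}{2\ell+1}\,,\qquad&c_L&=\beta_L\Big(t_\ell+\frac12\Big)-\frac{8\Sg_L'}{2\ell+1}\,.
\end{aligned}
\end{equation}
Here $t_\ell=1+\frac1{2\ell+1}+2H_\ell-4H_{2\ell+1}$, and $H_\ell$ is a harmonic number. A prime means $d/d\eps$ at fixed $\ell,m,\bar m,\Nn$, and everything is evaluated at $\eps=0$. The operators $m,\bar m,\Nn$ multiplying a pole must be kept in $d$ dimensions.

With $K=\ell(\ell+1)$, the $E^2$ derivatives are
\begin{equation}
\begin{aligned}
\Sg'_m&=-\frac{120K^4-698K^3-379K^2+312K-144+2\ell(97K^2+192K-72)}{4K^2(4K-3)^2}\,,\\
\Sg'_e&=\Sg'_m+\frac{6(K^4+2K^3+5K^2+16K+6)}{K^2(K-2)^2(4K-3)}\,.
\end{aligned}
\end{equation}
The lowest multipoles give
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.5}
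\begin{array}{c|cccc}
&\beta&c&\beta_L&c_L\\\hline
I_{ij}&-\frac{214}{105}&\frac{634913}{44100}&\frac23m&-\frac{568}{315}m\\
I_{ijk}&-\frac{26}{21}&\frac{566621}{44100}&\frac7{45}m&-\frac{10417}{18900}m\\
J_{ij}&-\frac{214}{105}&\frac{167522}{11025}&\ \frac{52}{105}m+\frac{36}{35}\bar m\ &\ -\frac{16396}{11025}m-\frac{8263}{3675}\bar m\\
I_{ij}\text{--}J_{ijk}&&&\frac4{45}\Nn&-\frac{3253}{18900}\Nn
\end{array}
\end{equation}

These results can be compared with known ones in three ways.

\emph{One scattering.} Eq.~(\ref{eq:Aall}) gives the mass-tail constants $H_\ell+\tau-\frac12$. They equal $\kappa_\ell$ and $\pi_\ell$ of \cite{AMFS} in the electric and magnetic case respectively. The failed tail is $\A_1=-2iGL\omega^2g_1/K$. Its diagonal entries have $g_1=m[1\mp12/(K(K-2))]$, with the minus sign for electric multipoles. Together with $T_0=2(\ell^2+2)/[3(\ell+2)]$ at $\hl=\ell$, they reproduce the coefficients $U_0,V_0,V_+$ of \cite{AMFS2}.\footnote{For magnetic rank $\ell+1$ in $d=3$, $\Nn^2=36(\ell+3)[(\ell+1)^2-m^2]/[(\ell-1)(\ell+1)^2(2\ell+1)(2\ell+3)]$. The sign of $\Nn$ depends on the convention for the harmonics.}

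\emph{Poles.} At $\eps=0$ both parities give
\begin{equation}
\Sg=\frac{15K^2+13K+24}{2K(4K-3)}\,,\qquad\Sg_L=-m\,\frac{5K^3-K^2+18K+108}{K^2(K-2)(4K-3)}\,,
\end{equation}
as in eq.~(23) of \cite{ILPZ}. For $\hl=\ell$ the mixing reduces to
\begin{equation}
T_1=\frac{(\ell-1)(5\ell^4+20\ell^3+38\ell^2+36\ell+40)}{\ell(\ell+1)(\ell+2)(2\ell-1)(2\ell+3)(2\ell+5)}\,,
\end{equation}
which reproduces the coefficient $\beta^{JI,EL}_{\ell+1,\ell}$ of \cite{AMFS3}.

\emph{Finite parts.} The constant $634913/44100$ is the one found from two-loop diagrams in \cite{GRoss}. It tests the $O(\eps)$ terms of the reduction.

\section{Self-energy from emission amplitudes}
\label{sec:se}

\subsection{Gluing at all orders}

Treating $E$ and $L$ as fixed parameters, the in-in action and its conservative part are
\begin{equation}
S_{\rm in\text-in}=\int_0^\infty\frac{d\omega}{2\pi}\big(q_-^\dagger\R\,q_++{\rm c.c.}\big)\,,\qquad
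S_{\rm cons}=\int_0^\infty\frac{d\omega}{2\pi}\,q^\dagger\,\frac{\R+\R^\dagger}2\,q\,.
\end{equation}
For every $N$, and exactly in $d$,
\begin{equation}
\label{eq:glue}
\R_N=\Big[i-\cot\frac{\pi(N+1)(d-2)}2\Big]\,(\A^\dagger\A)_N\,.
\end{equation}

The derivation has two steps. First, Wronskians are constant, so only terms with vanishing exponent contribute to them. Hence $Y^\dagger R'-Y'^\dagger R=1$, while the Wronskians of $Y$ with $Y$ and of $R$ with $R$ vanish. Evaluating $U^\dagger U'-U'^\dagger U$ on both sides of (\ref{eq:U}) then gives $\R-\R^\dagger=2i\F$.

Second, take $\omega$ on the positive imaginary axis, where $U$ is the decaying solution. The $L=0$ equation is real there, and the $L$ terms are hermitian except for the explicit factor $\omega$ in $w$. By dimensional analysis, the entry of $C\R_NC$ between ranks $\ell$ and $\ell'$ is a constant hermitian coefficient times
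\begin{equation}
(-i\omega)^{\ell+\ell'+(N+1)s}\times\{1,\ \omega,\ -i\omega\}\,.
\end{equation}
The three factors apply to terms with no $L$, a diagonal $L$ and a mixing $L$. The sum $\ell+\ell'$ is even in the first two cases and odd in the third. For real $\omega>0$, $\R_N$ is therefore always a hermitian matrix times $e^{-i\pi(N+1)s/2}$. Its anti-hermitian part is $i\F_N$, and (\ref{eq:glue}) follows.

In a single channel, the same argument shows that $\A_N$ is real up to the phase $e^{-i\pi Ns/2}$. With $\R_0=i+\tan(\pi\eps/2)$, eq.~(\ref{eq:glue}) becomes
\begin{equation}
\R_1=\R_0\A_1\,,\qquad\R_2=\R_0\,\frac{2\cos(\pi\eps)\,\A_2-\A_1^2}{2\cos(\pi\eps)-1}\,.
\end{equation}
The first equality is the on-shell gluing rule of \cite{AMFS}, which is thus exact in $d$. It gives the failed tail $\R_1=2GL\omega^2g_1/K$, and hence the coefficient $1/30$ of \cite{AMFS,HL}. The second shows that with two scatterings it is no longer enough to glue the corrected amplitude to the leading one.

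For all multipoles, including the mixed terms, the $G^3$ self-energy is
\begin{equation}
\label{eq:R2}
\R_2=i\F_2+\frac{3\pi}2\,\delta\nu+O(\eps)\,,\qquad\delta\nu=\beta(GE\omega)^2+\beta_LG^2EL\omega^3\,,
\end{equation}
with $\F_2$ given by (\ref{eq:F2}).

\subsection{Resummed action}

Because of the poles in the cotangent and in $Z$, eq.~(\ref{eq:glue}) needs $\F$ beyond $O(\eps^0)$. This can be avoided by taking the limit directly in (\ref{eq:nf}). In the range (\ref{eq:range}), App.~\ref{app:lim} gives
\begin{equation}
\label{eq:Rall}
Z\R Z^\dagger=\tilde\A^\dagger\tilde\A\Big[i+\frac{e^{-2\pi\eta_0}-\cos2\pi\nu}{\sin2\pi\nu}\Big]
+\frac{[(2\ell+1)!!]^2\,c_{2\ell+1}}{(2\nu+1)\,\omega^{2\ell+1}}
-\frac{\rho_0^{-\eps}\,b_{2\ell+1}(\rho_0)Z^\dagger}{(2j+1)\,C^2}+O(\eps)\,.
\end{equation}
The coefficients $c_h$ are defined by $c_0=1$ and $h(h-2\nu-1)c_h+2\omega\eta_0c_{h-1}+\omega^2c_{h-2}=0$.

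The left-hand side is the kernel acting on $q_{\rm ren}$. The first two terms on the right have a regular sum at $\delta\nu=0$, which is to be expanded in $\delta\nu$ and $\eta_0$. The last term contains all remaining poles. It is computed exactly from (\ref{eq:rec}), and its contribution to the action is local in time. No loop integral is left at any of these orders.

With two scatterings the conservative part of (\ref{eq:Rall}) is $\pi\delta\nu$. It differs from (\ref{eq:R2}) because the pole of $Z$ multiplies the $O(\eps)$ real part of $\R_0$. The $E^2$ term gives the leading circular-orbit tail-of-tail Hamiltonian of \cite{BDG}. The $EL$ term is also non-local in time and starts at 6.5PN with
\begin{equation}
S_{\rm cons}^{(ELI^2)}=-\frac{2i}{15}\,G^3E\,\epsilon_{ijk}L^k\int_0^\infty d\omega\,\omega^8I^*_{il}(\omega)I_{jl}(\omega)\,.
\end{equation}

\section{Conclusion and discussion}
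\label{sec:concl}

We have extended the generic-multipole tail and failed tail to any number of energy insertions. The relation between self-energy and emission holds at all orders in the form (\ref{eq:glue}). Both quantities reduce to a Coulomb problem, and the dependence on the regulator is contained in algebraic recursions. At order $G^3$ this supplies the finite $E^2$ and $EL$ terms for every rank.

The results have the following limits. Eqs.~(\ref{eq:nf}) and (\ref{eq:glue}) hold for every $N$, but we have established the limits (\ref{eq:Aall}) and (\ref{eq:Rall}) only in the range (\ref{eq:range}). For a single channel this range ends just before the order at which tidal operators enter. We have not treated terms quadratic in $L$, memory interactions, or in-in terms with doubled $E$ and $L$. The Weyl-type multipoles that exist only for $d\neq3$ are omitted, as in \cite{AMFS}.

The constants $c_L$ have passed the internal checks described in the appendices, but have not been compared with a diagrammatic calculation. For the mass quadrupole, $c_L$ should also follow from combining \cite{LBHF} and \cite{TB}, which would provide an independent test.

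\appendix

\section{Coupling to the angular momentum}
\label{app:L}

We set $16\pi G_d=1$, leave the integration over the sphere implicit, and write
\begin{equation}
ds^2=-fe^{2\varphi}dt^2+\frac{e^{2\psi}}f(dr+N^rdt)^2+r^2e^{2F}\Omega_{AB}(d\theta^A+A^A)(d\theta^B+A^B)\,,
\end{equation}
with $A=A_tdt+A_rdr$. In Regge--Wheeler gauge, electric perturbations are described by $\varphi,\psi,N^r,F$, and magnetic ones by a divergence-free $A$. The rotation is the shift $A_t\to A_t-\varpi\xi$.

At first order in $L$ it is enough to evaluate the change $\delta{\cal L}$ of the Lagrangian on $L=0$ solutions, since terms vanishing on them are removed by field redefinitions. Integrations by parts, denoted by $\simeq$, leave no boundary terms. These decay at least as $r^{-\eps}$ at infinity and have no vanishing exponent at the origin.

\paragraph{Magnetic terms.}
The relevant part of the Einstein--Hilbert Lagrangian has the Kaluza--Klein form
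\begin{equation}
\label{eq:KK}
\tfrac12r^{n+2}e^{(n+2)F-\varphi-\psi}{\cal E}^2+\tfrac12p\,r^n\big(A_t^2/f-fA_r^2\big)\,,\qquad{\cal E}=\dot A_r-A_t'-[A_t,A_r]\,.
\end{equation}
With $\Pi=r^{n+2}{\cal E}=r^{n/2}\Phi$, the linear equations give $A_t=-f\Pi'/(pr^n)$ and $A_r=-\dot\Pi/(pfr^n)$. The kinetic term of $\Phi$ is $\dot\Phi^2/(2pf)$.

The mass term in (\ref{eq:KK}) is built from ${\cal L}_A\Omega_{AB}$ and is unchanged by the shift. Using $\oint\xi\cdot[A_t,A_r]=-2\oint A_t\cdot{\sf S}A_r$, we get
\begin{equation}
\delta{\cal L}=\varpi\,\Pi\cdot{\cal L}_\xi A_r+2\varpi'r^{n+2}A_t\cdot{\sf S}A_r\simeq\frac\varpi p\,\dot\Phi\cdot\Big(\frac{{\cal L}_\xi}f+4\gamma\,{\sf S}\Big)\Phi\,.
\end{equation}
This is $g_m$.

\paragraph{Electric terms.}
Let ${\cal H}=p(1+\gamma x)$, $h=k^2-{\cal H}$ and $X=r^{-n/2}{\cal H}\Phi$. Up to a constant rescaling of $\Phi$, the metric reconstruction of \cite{KI} reads
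\begin{gather}
{\cal H}P=(h+nsf)X+nfrX'\,,\label{eq:P}\\
F=X+P\,,\qquad\psi=rP'-sX\,,\qquad N^r=2r\dot P\,,\qquad\varphi+\psi=-\eps F\,.\nonumber
\end{gather}
The rotation changes only the ADM shift. In terms of the spatial metric $\gamma_{ij}$ and its extrinsic curvature, $\delta{\cal L}=\sqrt\gamma\,(K^{ij}-K\gamma^{ij}){\cal L}_{\varpi\xi}\gamma_{ij}$. We need
\begin{gather}
\sqrt fK^A_B=\delta^A_B(\dot X-\dot P)\,,\qquad\sqrt f\Big(K^r_r+\frac snK^A_A\Big)=-\frac f{r^n}\Big(\frac{r^{n+1}\dot P}f\Big)'\,,\nonumber\\
2\sqrt\gamma K^r_A=-\frac{r^n}f\,e^{nF+\psi-\varphi}\,\partial_AN^r\,.
\end{gather}
The second relation is the angular part of the momentum constraint.

Let a product $X_1X_2$ stand for $\oint\dot X_1{\cal L}_\xi X_2$, which is symmetric after time integration. Then
\begin{equation}
\delta{\cal L}=2n\varpi\Big[\frac{r^n}f(P-X)(rP'-sX)+\Big(\frac{r^{n+1}P}f\Big)'(P+X)\Big]+4\varpi'\frac{r^{n+1}}f(rP'+sP)P\,.
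\end{equation}
By (\ref{eq:P}), the square bracket equals $sk^2p\,\Phi^2/f+[r^{n+1}(P^2+hX^2/{\cal H})/f]'$. A constant $\varpi$ only replaces $\partial_t$ by $\partial_t+\varpi{\cal L}_\xi$, so the kinetic term is $nsk^2p\,\dot\Phi^2/f$. For $\varpi\propto r^{-n-1}$,
\begin{equation}
\label{eq:dLe}
\delta{\cal L}\simeq\frac{2\varpi}f\Big[nsk^2p\,\Phi^2+n(n+1)h{\cal H}\,\Phi^2-(n+1)(\eps+x)\frac{r^nP^2}f\Big]\,.
\end{equation}

Denote $f\partial_r$ by a subscript $*$. Eq.~(\ref{eq:P}) gives $r^{n/2}P=nr(\Phi_*+\vartheta\Phi)$ with $r\vartheta=f\zeta-(\eps+x)/2$. The last term of (\ref{eq:dLe}) is then $2n^2(n+1)\varpi r^{n+1}{\sf b}'(\Phi_*+\vartheta\Phi)^2$, where ${\sf b}=r^{-\eps}/f$. The master equation, with potential ${\cal V}=fv_e/r^2$, implies
\begin{equation}
\begin{aligned}
{\sf b}'(\Phi_*+\vartheta\Phi)^2&\simeq\Big[\big(\tfrac14{\sf b}_{**}-{\sf b}_*\vartheta\big)'+\tfrac12{\sf b}{\cal V}'+{\sf b}'\vartheta^2\Big]\Phi^2\\
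&=r^{-n-1}\Big[\zeta^2(\eps+x-2f\zeta)-\frac{h{\cal H}}{nf}\Big]\Phi^2\,.
\end{aligned}
\end{equation}
The last step uses $r\zeta'=\zeta(s-\zeta)$. The $h{\cal H}$ terms cancel in (\ref{eq:dLe}), and $g_e$ follows.

\paragraph{Mixed terms.}
Terms proportional to $\varpi{\cal L}_\xi$ do not connect scalar and vector harmonics. The only mixing comes from the exponential in (\ref{eq:KK}), whose argument is $2nF$:
\begin{equation}
\delta{\cal L}=2n\varpi'r^{n/2}F\,\xi\cdot\Phi_m\,,\qquad r^{n/2}F=nr(\Phi_*+\vartheta\Phi)+{\cal H}\Phi\,.
\end{equation}
Split $\Phi_*\Phi_m$ into half of $(\Phi\Phi_m)_*$ and half of the Wronskian, whose $r$-derivative is $(v_e-v_m)\Phi\Phi_m/r^2$. One integration by parts, with $p_m=p+2\hl+n$, gives $\delta{\cal L}\simeq-2n(n+1)(\varpi/r)M\,\Phi\,\xi\cdot\Phi_m$. Normalizing both kinetic terms yields (\ref{eq:M}).

As a check valid for all $d$ and $x$, consider the electric $\ell=1$ mode, which is pure gauge. It has $p=\zeta=0$, and both its diagonal term $\delta{\cal L}$ and its mixing $M$ with magnetic $\ell=2$ vanish.

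\section{Derivation of the Coulomb form}
\label{app:nf}

We regard the radius as the time of a quadratic Hamiltonian system. If a perturbation is a total derivative on the free solutions, its primitive generates a canonical transformation that removes it and changes only higher orders.

Let $y_1,y_2$ be free solutions with the same $j$, and let $z=\omega\rho$. Under $\int d\rho\,\rho^{-2-\alpha}$, integration by parts gives
\begin{equation}
\label{eq:rules}
\begin{aligned}
(\theta y_1)y_2\simeq y_1\theta y_2&\simeq\tfrac12(\alpha+1)\,y_1y_2\,,\\
\theta y_1\,\theta y_2&\simeq\big[\tfrac12\alpha(\alpha+1)+z^2-j(j+1)\big]y_1y_2\,,\\
\Delta(\alpha)\,y_1y_2&\simeq2(\alpha-1)z^2y_1y_2\,,\qquad\Delta(\alpha)\equiv\tfrac12\alpha(4\lambda^2-\alpha^2)\,.
\end{aligned}
\end{equation}
For two different channels, the first rule divides by $\alpha$ to remove the Wronskian $y_1'y_2-y_1y_2'$. We call $\alpha$ the weight. At order $N$ it has the form $\alpha_0+N\eps$ with integer $\alpha_0$, and a factor $z^2$ lowers it by two.

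\paragraph{Construction.}
At each order we use the first two rules to remove derivatives, and the third to lower $\alpha_0$ to $-1$ or $0$. Every term has $\alpha_0\equiv N$ modulo 2, so what remains is an $\eta$ term for odd $N$ and a $\sigma$ term for even $N$.

No term growing faster at infinity is produced. Counting $y$ and $y'$ as $O(1)$ and ignoring powers of $\rho^{-\eps}$, the perturbation is $O(1/\rho)$ and all generators are $O(1)$. Their Poisson brackets with the perturbation are then again $O(1/\rho)$.

For a pair, we first treat each channel separately. We then write the magnetic function as
\begin{equation}
\label{eq:ladder}
\pm z^{-1}(\hat\jmath-\theta)\,y_2\,,\qquad\hat\jmath=\hl+n/2\,.
\end{equation}
This is the flat-space ladder operator. It is canonical and gives $y_2$ the index $j$ of the electric channel. The procedure is now applied once more, to the whole block.

\paragraph{Invariance of the amplitudes.}
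Each generator carries $\rho^{-N\eps}$ with $N\ge1$, so the transformation tends to the identity at infinity. At the origin it cannot change the normalization of $R$ or $Y$, nor produce the power $\rho^{j+1}$ from $Y$. It could produce $\rho^{-j}$ from $R$ only at $N=1$, but there the integer part of the exponent is at least $\ell-2>-\ell$. The map (\ref{eq:ladder}) rescales $R$ and $Y$ by flat-space constants, which are absorbed in $C$. Hence $\A$ and $\R$ are unchanged.

\paragraph{Regularity at $\eps=0$.}
Weights add under Poisson brackets. The diagonal terms start with $\alpha_0\le N$, also after (\ref{eq:ladder}), and the mixing term with $\alpha_0\le N+2$. These bounds are therefore preserved. The third rule is used for $\alpha_0\ge1$ and is singular only at $\alpha_0=2\ell+1$, which is not reached in the range (\ref{eq:range}).

The only other small denominator is $\alpha=N\eps$ in the first rule. To control it, average the $1/\rho$ part of the perturbation over the asymptotic motion, generated by $H_0=(y'^\dagger y'+\omega^2y^\dagger y)/2$. Initially this average comes from the term $2z^2x$, common to all channels, and is a multiple of $H_0$.

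The map (\ref{eq:ladder}) preserves $H_0$ at infinity, and generators of order $1/\rho$ do not change the average. The leading parts of the $O(1)$ generators commute with $H_0$, so they change it only through the derivative of their factor $\rho^{-N\eps}$. By induction on $N$, the average keeps its initial value up to $O(\eps)$. The Wronskian term of weight $N\eps$ thus has an $O(\eps)$ coefficient and gives no pole. The same statement gives $\eta|_{\eps=0}=\eta_0$.

\section{Coefficients at second order}
\label{app:two}

\paragraph{Single channel.}
Here the transformation is a change of radial variable, generated by $r=\rho(1+\delta)$. For $\delta\propto\rho^{-\alpha}$ it adds $[\Delta(\alpha)+2(1-\alpha)z^2]\delta$ to $\Q$. A perturbation $\delta\Q\propto\rho^{-\alpha'}$ changes by $-(2\alpha+\alpha')\,\delta\cdot\delta\Q$.

Since $\Delta(s)=2sk^2$, the choice $\delta=\tau x$ removes $u_1x$ and leaves $2z^2x(1-\eps\tau)$. At second order one adds half the action of $\delta$ on the sum of the old and new first-order terms, obtaining
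\begin{equation}
x^2\big\{z^2[3-(3s-2)\tau(2-\eps\tau)]+3s^2k^2\tau^2-u_2\big\}\,.
\end{equation}
The third rule at $\alpha=2s$ replaces $x^2$ by $Bz^2x^2$, which gives (\ref{eq:S}). Because $w$ scales like $x$, the $L$ terms follow by linearizing in $u_1x\to u_1x+wg_1$ and $u_2x^2\to u_2x^2+wxg_2$. This gives (\ref{eq:es}) and (\ref{eq:SL}).

\paragraph{Pair.}
Expand $M/f=M_0+M_1x+\dots$, with
\begin{equation}
M_0=\hl^2+\eps\hl+ns\,,\qquad M_1=(\hl-1)(\hl+s)-s^2-2ns\gamma\,.
\end{equation}
Let $\tau_1,\tau_2$ be the values of $\tau$ in the electric and magnetic channel, and define
\begin{equation}
e_1=1-\eps\tau_1\,,\qquad e_0=\frac{1-\eps\tau_2}{\hl+s}\,,\qquad e_2=(\hl+1)e_0\,,\qquad\bar e=\frac{e_1+e_2}2\,.
\end{equation}
To first order in $x$, substitution shows that
\begin{equation}
\begin{aligned}
\chi_e&=y_1-\tau_1x(\theta+\eps/2)\,y_1\,,\\
\pm z\chi_m&=[1+(\hl+1)\tau_2x](\hat\jmath-\theta)\,y_2-(\tau_2+e_0)z^2x\,y_2\,,
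\end{aligned}
\end{equation}
where $y_i$ solves the equation with $\Q_i=z^2-j(j+1)+2e_iz^2x$.

We must reduce $\pm(M/f)z\chi_e\chi_m$ at weight $n+1$. The rules (\ref{eq:rules}) that act on its $x^0$ part acquire the corrections
\begin{equation}
\begin{aligned}
(\theta y_1)y_2-y_1\theta y_2&\simeq\frac2\alpha(e_2-e_1)z^2x\,y_1y_2\,,\\
\Delta(\alpha)\,y_1y_2&\simeq2z^2\big[\alpha-1+(2\alpha+s-2)\bar e\,x\big]y_1y_2\,.
\end{aligned}
\end{equation}
We have dropped Wronskian terms of order $x$, which are total derivatives at this order.

The $x^0$ part reduces to $M_0(\hl-1)y_1y_2$. We lower it twice, using $\Delta(n+1)=2(n+1)(\hl-1)(\hl+n)$ and then $\Delta(s)$. Among the explicit $O(x)$ terms, those without $z^2$ have weight $2n$ and add up to
\begin{equation}
M_0\Big(\hl-\frac{n+1}2\Big)\Xi\,x\,y_1y_2\,,\qquad\Xi=\frac{M_1}{M_0}+(\hl+1)\tau_2-(\hl+3n-1)\tau_1\,.
\end{equation}
Those with $z^2$ add up to $M_0(\tau_1-\tau_2-e_0)z^2x\,y_1y_2$. Lowering all $O(x)$ terms with $\Delta(2n)$ and $\Delta(2s)$, the total is $z^4[\eps T_0/(sk^2)+T_1x]\,y_1y_2$, where
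\begin{equation}
\label{eq:T}
\begin{aligned}
T_0&=\frac{nM_0}{(n+1)(\hl+n)}\,,\\
T_1&=\bar e\,T_0\Big[\frac{3s-2}{sk^2}+\frac{(3n-1)B}n\Big]+BM_0\Big[\frac{e_2-e_1}{n+1}+\tau_1-\tau_2-e_0+\frac{(2n-1)\,\Xi}{n(2\hl+3n-1)}\Big]\,.
\end{aligned}
\end{equation}
Restoring the prefactor $-\Nn\varpi\rho$ gives the off-diagonal entries of (\ref{eq:es}).

For the pair $I_{ij}$--$J_{ijk}$ one finds $T_1=\frac19+\frac{839}{3024}\eps+O(\eps^2)$. The reduction can also be done with the ladder acting on the electric channel, so that the common rank is $3$ instead of $2$. The quantities $T_1$ and $t_\ell$ are then different, but $\beta_L$ and $c_L$ take the same values as in (\ref{eq:table}).

\section{The limit $d\to3$}
\label{app:lim}

In the range (\ref{eq:range}) the coefficients of (\ref{eq:nf}) are regular at $\eps=0$, so poles arise only from the normalization of its solutions. Below, ``regular'' is meant order by order in $G$.

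\paragraph{Emission.}
Write $\theta a_0=\Gamma a_0$. Then $\theta\Gamma+\Gamma^2+(2j+1)\Gamma=\sigma$, whose recursive solution divides only by $2j+1-N\eps$. So $\Gamma$ is regular and tends to $\delta\nu$. It follows that $a_0(\rho)Z^{-1}$, the ordered exponential of $\int_{\rho_0}^\rho\Gamma\,d\rho'/\rho'$, is regular. By (\ref{eq:rec}), so are the ratios $a_ha_0^{-1}$. Hence $\tilde R=RZ^{-1}$ tends to $\rho_0^{-\delta\nu}y_+$, where $y_+=\rho^{\nu+1}(1+\dots)$ is the regular Coulomb solution.

The solution tending to $e^{i\omega\rho}$ at infinity has the form $e^{i\omega\rho}[1+O(1/\rho)]W(\rho)$. Multiplied on the right by $W(\rho_0)^{-1}$ it is regular, and tends to $(-2i\omega\rho_0)^{-i\eta_0}W_{i\eta_0,\nu+1/2}(-2i\omega\rho)$. This Whittaker function obeys the standard connection formula
\begin{equation}
\label{eq:Whit}
W_{i\eta_0,\nu+\frac12}(-2i\omega\rho)=\frac{\Gamma(2\nu+1)(-2i\omega)^{-\nu}}{\Gamma(\nu+1-i\eta_0)}\,y_-+\frac{\Gamma(-2\nu-1)(-2i\omega)^{\nu+1}}{\Gamma(-\nu-i\eta_0)}\,y_+\,,
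\end{equation}
where $y_-=\sum_hc_h\rho^{-\nu+h}$. By (\ref{eq:U}), $\A$ is the inverse of the Wronskian of $R$ with the solution normalized at infinity, up to its flat-space value. Eq.~(\ref{eq:Whit}) then gives (\ref{eq:Aall}).

\paragraph{Self-energy.}
The condition $Y^\dagger R'-Y'^\dagger R=1$ shows that $b_0(\rho_0)Z^\dagger$ is regular, with limit $(2\ell+1)/(2\nu+1)$. The recursion for $b_h$ has a further small denominator only at $h=2\ell+1$, where the homogeneous equation is that of $R$. By variation of constants, the solution at this step which vanishes at $\rho_0$ is the integral of a regular function starting from $\rho_0$. Therefore
\begin{equation}
\tilde Y=YZ^\dagger+\tilde R\,{\cal K}\,,\qquad{\cal K}=-\frac{\rho_0^{-\eps}\,b_{2\ell+1}(\rho_0)Z^\dagger}{2j+1}\,,
\end{equation}
is regular. Its limit is $(2\nu+1)^{-1}\big(\rho_0^{\delta\nu}y_--c_{2\ell+1}\rho_0^{-\delta\nu}y_+\big)$.

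Now $UZ^\dagger=\tilde Y+\tilde R\,(C^2Z\R Z^\dagger-{\cal K})$ is outgoing. Comparison with (\ref{eq:Whit}) gives
\begin{equation}
C^2Z\R Z^\dagger-{\cal K}\ \to\ \frac{\rho_0^{2\delta\nu}(-2i\omega)^{2\nu+1}\,\Gamma(-2\nu-1)\,\Gamma(\nu+1-i\eta_0)}{\Gamma(2\nu+2)\,\Gamma(-\nu-i\eta_0)}+\frac{c_{2\ell+1}}{2\nu+1}\,.
\end{equation}
The reflection formula for the $\Gamma$ function and $C^2\to\omega^{2\ell+1}/[(2\ell+1)!!]^2$ turn this into (\ref{eq:Rall}).

\end{document}
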